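\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{True Rank $k$ Solutions for Weighted Low Rank Approximation\\ in Input Sparsity Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

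\begin{abstract}
Weighted low rank approximation (WLRA) asks for the rank $k$ matrix closest to an $n\times d$ matrix $A$ in an entrywise weighted norm. For a weight matrix of rank $r$, Woodruff and Yasuda obtain a $(1+\eps)$-approximation in input sparsity time, but their output may have full rank. The best previous algorithm with a rank $k$ output takes $n^{O(k^2r/\eps)}$ time. We obtain a rank $k$ output in input sparsity time. For weights of $O(\log nd)$ bits, and up to an arbitrarily small inverse polynomial additive error, our running time is
\[
O(\nnz(A))+\tilde O\big((n+d)\poly(rk/\eps)\big)+(rk/\eps)^{\poly(r,k)}.
\]
For weights of aspect ratio $\Delta$, the base of the last term gains a factor of $\log(nd\Delta)$. The main tool is a polylogarithmic bound on the total sensitivity of WLRA. We also give a polynomial time algorithm for constant $r$ and $k$ with exponentially small error. Finally, we show that under standard assumptions the last term cannot be made polynomial in any one of $k$, $\log\Delta$, or $1/\eps$. In particular, WLRA has a fixed parameter approximation scheme when $\log\Delta=n^{o(1)}$, and is W[1]-hard to approximate when $\log\Delta=n^{\gamma}$ for any constant $\gamma>0$.
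\end{abstract}

\section{Introduction}

Low rank approximation is a basic tool for compressing and denoising data. In the Frobenius norm, the best rank $k$ approximation of $A\in\R^{n\times d}$ is given by the singular value decomposition (SVD), and a $(1+\eps)$-approximation can be found in time essentially proportional to $\nnz(A)$, the number of non-zero entries of $A$ \cite{CW13}. In many applications, however, some entries are missing, noisier, or more important than others. This is modeled by a non-negative weight matrix $W\in\R^{n\times d}$ and the loss
\[
\norm{A-B}_{W,F}^2:=\norm{W\circ(A-B)}_F^2=\sum_{i,j}W_{ij}^2(A_{ij}-B_{ij})^2,
\]
where $\circ$ is the entrywise product. Minimizing this loss over matrices $B$ of rank at most $k$ is the \emph{weighted low rank approximation (WLRA)} problem. Its uses include matrix completion, factor analysis, and the compression of neural networks; see the references in \cite{WY24}. We study the following guarantee.

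\begin{Definition}[Proper approximate WLRA]\label{def:wlra}
Let $\OPT=\inf_{\rank(B)\le k}\norm{A-B}_{W,F}^2$. A \emph{proper $(\eps,\eta)$-solution} is a pair $U\in\R^{n\times k}$, $V\in\R^{d\times k}$ with
\[
\norm{A-UV^\top}_{W,F}^2\le(1+\eps)\OPT+\eta\norm{A}_{W,F}^2 .
\]
\end{Definition}

The term $\eta$ is needed because zero weights allow an infimum of $0$ that is not attained. An example is $k=1$ and the $2\times2$ identity matrix with one off-diagonal weight set to zero. Our running times depend only on $\log(1/\eta)$. If all weights are at least $1$, and $A$ has $\beta$-bit integer entries and rank greater than $k$, then a nonsingular submatrix of order $k+1$ gives $\OPT\ge((k+1)2^\beta)^{-2k}$. In that case $\eta$ can be absorbed into the relative error.

WLRA is NP-hard \cite{GG11}, and a standard way to restrict it is to assume that $\rank(W)\le r$. Two results are known under this assumption. Razenshteyn, Song, and Woodruff \cite{RSW16} find a proper solution in $n^{O(k^2r/\eps)}$ time (for $d\le n$). Woodruff and Yasuda \cite{WY24} achieve input sparsity time by computing a rank $rk$ approximation of $W\circ A$ and dividing it entrywise by $W$. This \emph{reweighted} solution has $O((n+d)rk)$ parameters, may have full rank, and is known to support fast matrix-vector products only for specially structured $W$. In this work we determine when the speed of the second result can be combined with the output of the first.

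\subsection{Our results}

We assume that $W$ is given in factored form, $W_{ij}=\ip{a_i}{b_j}$, where $a_i,b_j\in\mathbb Q^r$ have $\beta$-bit entries. We scale $W$ so that its non-zero entries lie in $[1,\Delta]$, where $\Delta\ge2$ is known. Zero weights are allowed. As in \cite{WY24}, we count arithmetic operations on real numbers and assume that $W\circ A$ can be formed in $O(\nnz(A))$ time; forming it from the factors costs an extra factor of $r$. Running times are in expectation, and $\tilde O$ hides factors polynomial in $\log(nd)$ and $\log\log\Delta$.

\begin{Theorem}\label{thm:main}
Let $\eps,\eta\in(0,1/2)$. With probability at least $9/10$, Algorithm \ref{alg:main} returns a proper $(\eps,\eta)$-solution. Its running time is
\[
O(\nnz(A))+\tilde O\big((n+d)\poly(rk/\eps)\big)+\Big(\frac{rk\log(nd\Delta)}{\eps}\Big)^{O(r^5k^3)}\poly\big(\beta,\log\tfrac1\eta\big).
\]
\end{Theorem}

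\begin{algorithm}[ht]
\caption{Proper weighted low rank approximation}\label{alg:main}
\textbf{input:} matrix $A$, weights $W$ of rank at most $r$, rank parameter $k$, accuracies $\eps,\eta$.\\
\textbf{output:} $U\in\R^{n\times k}$ and $V\in\R^{d\times k}$.
\begin{algorithmic}[1]
\STATE Compute a rank $O(rk/\eps^2)$ approximation $M_0$ of $W\circ A$ (Lemma \ref{lem:lowrank})
\STATE Sample and rescale rows of $(W,M_0)$ to obtain $(W_1,M_1)$ (Lemma \ref{lem:coreset})
\STATE Sample and rescale columns of $(W_1,M_1)$ to obtain $(W_2,M_2)$ (Lemma \ref{lem:coreset})
\STATE Find $U_2,V_2$ that nearly minimize $\norm{M_2-W_2\circ(U_2V_2^\top)}_F$ (Theorem \ref{thm:exact})
\STATE Let $V$ minimize $\norm{M_1-W_1\circ(U_2V^\top)}_F$, then let $U$ minimize $\norm{M_0-W\circ(UV^\top)}_F$
\end{algorithmic}
\end{algorithm}

The first step is the low rank approximation step of \cite{WY24}, run at a higher rank. The remaining steps replace the division by $W$ with a rounding to rank $k$. The output has $(n+d)k$ parameters and can be applied to a vector in $O((n+d)k)$ time for every $W$. We prove Theorem \ref{thm:main} in Section \ref{sec:alg}. For weights of logarithmic bit length, the last term becomes independent of the dimensions.

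\begin{Corollary}\label{cor:main}
If $\beta$, $\log\Delta$, and $\log(1/\eta)$ are at most $\poly\log(nd)$, then a proper $(\eps,\eta)$-solution can be found in time
\[
O(\nnz(A))+\tilde O\big((n+d)\poly(rk/\eps)\big)+(rk/\eps)^{O(r^5k^3)}.
\]
\end{Corollary}
\begin{proof}
Apply $xy\le x^2+y^2$ and $(\log x)^P\le x+P^{O(P)}$ to the last term in Theorem \ref{thm:main}.
\end{proof}

Thus for fixed $r$ and $k$, the running time $n^{O(1/\eps)}$ of \cite{RSW16} becomes nearly linear in the input size and polynomial in $1/\eps$.

\subsubsection{Sensitivity bounds for weighted low rank approximation}

It is convenient to work with a slightly more general problem. An \emph{instance} is a pair $(W,M)$ of $n\times d$ matrices, and the \emph{cost} of $(U,V)$ is $\norm{M-W\circ(UV^\top)}_F^2$. WLRA is the case $M=W\circ A$. We always write $\OPT$ for the infimum of the cost over factors with $k$ columns. Let $M_i\in\R^d$ be the $i$-th row of $M$ and let $D_i=\diag(W_{i1},\dots,W_{id})$. For a matrix $V$ with $d$ rows, define
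\[
c_i(V)=\min_u\norm{M_i-D_iVu}_2^2,\qquad c(V)=\sum_{i=1}^nc_i(V).
\]
The \emph{sensitivity} of row $i$ is the largest fraction of $c(V)$ that $c_i(V)$ can account for. Each row measures distance in its own norm, so the usual bounds by leverage scores do not apply. Our main structural result is that the sensitivities nevertheless have a polylogarithmic sum.

\begin{Theorem}\label{thm:sens}
Let $M=W\circ B$, where $B$ is given as a product of factors with $K\ge k$ columns, and let $\Lambda=rK\log(2nd\Delta)$. In $\tilde O((n+d)\poly(rK))+\Lambda^{O(r^3k)}$ time one can compute numbers $\sigma_i\ge0$ with $\sum_i\sigma_i\le\Lambda^{O(r^3k)}$ such that, with probability at least $0.99$,
\[
c_i(V)\le\sigma_i\,c(V)\qquad\text{for all } i\in[n]\text{ and all } V\in\R^{d\times k}.
\]
\end{Theorem}

We prove this in Section \ref{sec:sens}. It allows us to shrink an arbitrary input to polylogarithmically many rows and columns.

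\subsubsection{High precision solutions}

To solve the resulting small instance, we observe that the cost depends on $(U,V)$ only through $O(r^2k^2)$ quadratic forms. A theorem of Grigoriev and Pasechnik \cite{GP05} then gives an algorithm with no $\eps$ in the exponent.

\begin{Theorem}\label{thm:exact}
For any instance $(W,M)$ with $\rank(W)\le r$ and any $\eta\in(0,1)$, rank $k$ factors of cost at most $\OPT+\eta\norm M_F^2$ can be found deterministically in $(n+d)^{O(r^2k^2)}\poly(\beta,\log(1/\eta))$ time.
\end{Theorem}

\subsubsection{Running time lower bounds}

The last term of Theorem \ref{thm:main} is exponential in $\poly(r,k)$, whereas the algorithm of \cite{WY24} is polynomial in all parameters. An exponential dependence on $r$ is already known to be necessary for proper solutions, under a complexity assumption \cite{RSW16}. We show that the other three features of this term are also necessary: it cannot be polynomial in $k$, and the exponents of $\log\Delta$ and $1/\eps$ cannot be constants.

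\begin{Theorem}\label{thm:lb}
The following hold even when all weights are positive.
\begin{enumerate}
\item For every constant $c$, it is NP-hard to approximate $\OPT$ within a factor of $n^c$, even if $r\le7$ and $\Delta=n^{O(1)}$.
\item For every constant $\gamma>0$, approximating $\OPT$ within a factor of $n$ is W[1]-hard in the parameter $k$, even if $r\le d=k+2$ and all entries of $A$ and $W$ are integers of absolute value at most $2^{n^\gamma}$. Under the Exponential Time Hypothesis (ETH), this task cannot be solved in $f(k)\,n^{o(k)}$ time for any computable $f$.
\item Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm approximates $\OPT$ within a factor of $1+\eps$ in time $f(r)$ times a polynomial in $1/\eps$ and the input size, even if $k=1$ and $\Delta=2$.
\end{enumerate}
\end{Theorem}

The reductions, given in Section \ref{sec:lb}, also rule out randomized algorithms under the randomized forms of these assumptions. Part 2 shows that Corollary \ref{cor:main} cannot hold without some hypothesis on $\Delta$. It also locates the threshold, since Theorem \ref{thm:main} is fixed parameter tractable in $(r,k,1/\eps)$ whenever $\log\Delta=n^{o(1)}$.

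\subsection{Related work}

The closest works are \cite{WY24} and \cite{RSW16}. The latter introduced polynomial system solvers to this problem, and achieves nearly linear time under the stronger assumption that $W$ has only $r$ distinct rows and columns; see also \cite{LLSS25}. Its method was extended to regularized objectives in \cite{BWZ19}. Polynomial time bicriteria algorithms with additive error appear in \cite{MMW21,BRW21}. For hardness without a restriction on the rank of $W$, see \cite{GG11,CH25}.

We use several ideas from the coreset literature. Sensitivity sampling is due to \cite{LS10,FL11}, and the reduction of a sensitivity bound to a low rank input follows \cite{VX12}. Partitioning points by their dyadic distances to flats spanned by other points comes from work on integer projective clustering \cite{EV05,TWZBF22}. Lemma \ref{lem:halving} adapts the successive sampling technique \cite{Ind99,FL11}, and Lemma \ref{lem:lowrank} is a variant of the dimension reduction of \cite{FSS13,CEMMP15}. Coresets for clustering with a bounded number of missing values per point are given in \cite{BJKW21}.

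\section{Sensitivity bounds}\label{sec:sens}

In this section $M=W\circ B$ and $B=U^0(V^0)^\top$, where both factors have $K$ columns. We write $B_s$ and $u^0_s$ for the $s$-th rows of $B$ and $U^0$.

The proof of Theorem \ref{thm:sens} has two parts. First, the cost of a row $i$ is certified by $k+1$ columns, and the same certificate applies to every row whose weights in those columns are not much smaller than those of $i$. Second, we build a small family of sets of rows so that, for any $k+1$ columns, some set containing $i$ has little leverage on the rows where the certificate fails.

\subsection{Sparse certificates}

\begin{Lemma}\label{lem:witness}
Let $V\in\R^{d\times k}$ and suppose that $c_i(V)>0$. There are a set $J$ of at most $k+1$ columns, with $W_{ij}>0$ for $j\in J$, and a vector $\lambda\in\R^d$ with $\ip\lambda{B_i}=1$, such that for every row $s$,
\[
c_s(V)\ \ge\ \frac{c_i(V)}{(2rK)^2}\,\ip\lambda{B_s}^2\,\min_{j\in J}\Big(\frac{W_{sj}}{W_{ij}}\Big)^2 .
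\]
\end{Lemma}
\begin{proof}
Let $Z=[V,V^0]$, with rows $z_j\in\R^{k+K}$. For every $s$ and $x$,
\[
\norm{D_sZx}_2^2=(a_s\otimes x)^\top\Big(\sum_{j=1}^d(b_j\otimes z_j)(b_j\otimes z_j)^\top\Big)(a_s\otimes x).
\]
By Carath\'eodory's theorem, the middle sum is a positive combination of at most $(2rK)^2$ of its terms, say those with $j\in J_0$ and with coefficients $\gamma_j^2$, where $\gamma_j>0$. Put $\abs z_s=\max_{j\in J_0}\gamma_jW_{sj}\abs{z(j)}$ for $z\in\R^d$. Then every $z$ in the column span of $Z$, and in particular every $z=B_s-Vu$, satisfies
\[
\abs z_s\le\norm{D_sz}_2\le2rK\abs z_s .
\]
Hence $\rho:=\min_u\abs{B_i-Vu}_i\ge\sqrt{c_i(V)}/(2rK)$.

Let $v_j$ be the rows of $V$. By linear programming duality, there is a vector $y$ supported on $\{j\in J_0:W_{ij}>0\}$ with
\[
\norm y_1\le1,\qquad\sum_jy_j\gamma_jW_{ij}v_j=0,\qquad\sum_jy_j\gamma_jW_{ij}B_{ij}=\rho .
\]
Written in the positive and negative parts of $y$, the dual program has $k+1$ constraints besides non-negativity. A basic optimal solution thus has a support $J$ of size at most $k+1$. Set $\lambda_j=y_j\gamma_jW_{ij}/\rho$ for $j\in J$, and $\lambda_j=0$ otherwise. Then $V^\top\lambda=0$ and $\ip\lambda{B_i}=1$. For every $s$ and $u$,
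\[
\rho\,\abs{\ip\lambda{B_s}}\min_{j\in J}\frac{W_{sj}}{W_{ij}}
=\rho\,\abs{\ip\lambda{B_s-Vu}}\min_{j\in J}\frac{W_{sj}}{W_{ij}}
\le\abs{B_s-Vu}_s\le\norm{D_s(B_s-Vu)}_2 .
\]
Squaring and minimizing over $u$ gives the claim.
\end{proof}

\subsection{A hierarchical partition of the rows}

For this subsection, orthonormalize the columns of the right factor of $W$, padding with zeros if $\rank(W)<r$. We then have $W_{ij}=\ip{a_i}{b_j}$ with $a_i,b_j\in\R^r$, $\norm{b_j}_2\le1$, and $\norm{a_i}_2\le\Delta\sqrt d$. For a set $C$ of rows and $s\in C$, the \emph{leverage score} of $s$ in $C$ is
\[
\lev_C(s)=\sup_y\frac{\ip{u_s^0}y^2}{\sum_{s'\in C}\ip{u^0_{s'}}y^2},
\]
with $0/0=0$. These scores sum to at most $K$ over $C$.

We build a tree of \emph{cells} with levels $0,\dots,T$, where $T=(k+1)r$. Each cell is a non-empty set of rows, some of which are its \emph{pivots}. The root is $[n]$ and has no pivots. A cell of level less than $T$ is split as follows.
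\begin{enumerate}
\item Consider every subspace $F$, including $\{0\}$, that is spanned by at most $r$ vectors $a_s$ with $s$ a pivot of the cell or of an ancestor. For each vector $h$ in an orthonormal basis of $F^\perp$, form the hyperplanes $\ip hx=\pm2^e/(8\sqrt r)$ for $e=0,1,\dots,\lceil\log_2(8\Delta\sqrt{rd})\rceil$.
\item Group the rows $s$ of the cell by the face of this hyperplane arrangement that contains $a_s$. The groups are the children.
\item In each child $C$, draw $m=O(Kk\log(ndT))$ pivots independently, with probabilities proportional to $\lev_C$. If all scores are zero, draw none.
\end{enumerate}
If $s$ and $s'$ lie in the same child, then $\abs{\ip h{a_s}}\le2\abs{\ip h{a_{s'}}}+1/(8\sqrt r)$ for each $h$ above. Consequently, for $s,s'$ in a cell $C$ of positive level, and $F$ spanned by pivots of proper ancestors of $C$,
\begin{equation}\label{eq:homog}
\dist(a_s,F)\le2\dist(a_{s'},F)+\tfrac18 .
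\end{equation}

The next lemma shows that in each column, only a few of the cells containing $i$ can have a pivot whose weight is far below that of $i$.

\begin{Lemma}\label{lem:chain}
Let $s_1,\dots,s_r$ be pivots of cells that contain row $i$, taken from $r$ strictly increasing levels. Then $W_{ij}\le2\cdot4^r\max_hW_{s_hj}$ for every column $j$.
\end{Lemma}
\begin{proof}
Let $F_h=\operatorname{span}(a_{s_1},\dots,a_{s_h})$ and $\delta_h=\dist(a_{s_h},F_{h-1})$. Let $p\in\{0,\dots,r\}$ be the largest index such that $\delta_1,\dots,\delta_p\ge1/8$. The cell from which $s_h$ was drawn contains $i,s_h,\dots,s_r$. Thus \eqref{eq:homog} gives
\[
\dist(a_s,F_{h-1})\le3\delta_h\qquad\text{for } h\le p\text{ and } s\in\{i,s_h,\dots,s_r\}.
\]
We also have $\dist(a_i,F_p)\le3/8$. This follows from \eqref{eq:homog} and $\delta_{p+1}<1/8$ if $p<r$, and from $F_r=\R^r$ if $p=r$.

Let $q_1,\dots,q_p$ be the Gram--Schmidt basis of $a_{s_1},\dots,a_{s_p}$. Put $\theta=\max_hW_{s_hj}$ and $y_h=\delta_h\abs{\ip{q_h}{b_j}}$. In the expansion $W_{s_hj}=\sum_{g\le h}\ip{a_{s_h}}{q_g}\ip{q_g}{b_j}$, we have $\ip{a_{s_h}}{q_h}=\delta_h$, and $\abs{\ip{a_{s_h}}{q_g}}\le3\delta_g$ for $g<h$. So $y_h\le\theta+3\sum_{g<h}y_g$, and by induction $y_h\le4^{h-1}\theta$. Expanding $a_i$ in the same way and using $\norm{b_j}_2\le1$,
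\[
W_{ij}\le3\sum_{h\le p}y_h+\tfrac38\le4^r\theta+\tfrac38 .
\]
The lemma follows because $W_{ij}$ is either $0$ or at least $1$.
\end{proof}

To build the tree quickly, we use Meiser's point location structure. We rely on the analysis in \cite{EHKS20}, which allows degenerate arrangements.

\begin{Fact}[\cite{Mei93,EHKS20}]\label{fact:meiser}
An arrangement of $H\ge2$ hyperplanes in $\R^r$ can be preprocessed in $(rH)^{O(r^2)}$ expected time so that the face containing a query point is identified in $\poly(r,\log H)$ time.
\end{Fact}

\begin{proof}[Proof of Theorem \ref{thm:sens}]
Let $\tau_i$ be the maximum of $\lev_C(i)$ over the cells $C$ containing $i$, and set $\sigma_i=8\cdot16^r(2rK)^2\tau_i$.

\emph{Size and time.} Each split uses at most $(mT+1)^r$ subspaces, and so $H=\Lambda^{O(r)}$ hyperplanes. These define at most $(2H+1)^r=\Lambda^{O(r^2)}$ faces, so the tree has $\Lambda^{O(r^2T)}=\Lambda^{O(r^3k)}$ cells. Each cell contributes at most $K$ to $\sum_i\tau_i$, which gives the bound on $\sum_i\sigma_i$. Preprocessing takes $\Lambda^{O(r^3)}$ time per cell. On each level, each row needs one leverage score and one query to Fact \ref{fact:meiser}. This gives the running time.

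\emph{The pivots.} With probability at least $0.99$, the following holds for all cells $C$ of positive level, all columns $j$, and all $\theta$:
\begin{equation}\label{eq:net}
\text{if }\{s\in C:W_{sj}<\theta\}\text{ contains no pivot of $C$, its scores $\lev_C$ sum to less than }\tfrac1{2(k+1)}.
\end{equation}
Indeed, for fixed $C$ and $j$ these sets are nested, so it suffices to hit the smallest one whose scores sum to at least $1/(2(k+1))$. Each draw hits it with probability at least $1/(2K(k+1))$. Each cell is determined before its pivots are drawn, so we can take a union bound over the at most $ndT$ pairs $(C,j)$.

\emph{The sensitivity bound.} Fix $V$ and $i$ with $c_i(V)>0$, and take $J$ and $\lambda$ from Lemma \ref{lem:witness}. Call a row $s$ \emph{$j$-light} if $W_{sj}<W_{ij}/(2\cdot4^r)$, and \emph{light} if it is $j$-light for some $j\in J$. By Lemma \ref{lem:chain}, for each $j$ at most $r-1$ of the cells containing $i$ have a $j$-light pivot. Since $(k+1)(r-1)<T$, some cell $C\ni i$ of positive level has no light pivot. By \eqref{eq:net}, the scores of the light rows of $C$ sum to at most $1/2$.

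Let $G=\sum_{s\in C}\ip\lambda{B_s}^2$. As $\ip\lambda{B_s}$ is a linear function of $u_s^0$, we have $\ip\lambda{B_s}^2\le\lev_C(s)\,G$ for all $s\in C$. Taking $s=i$ gives $G\ge1/\tau_i$. Summing over the light rows shows that the other rows of $C$ contribute at least $G/2$ to $G$. Applying Lemma \ref{lem:witness} to these other rows,
\[
c(V)\ge\frac{c_i(V)}{(2rK)^2}\cdot\frac G2\cdot\frac1{4\cdot16^r}\ge\frac{c_i(V)}{\sigma_i}.\qedhere
\]
\end{proof}

\section{Approximation algorithms}\label{sec:alg}

Let $U$ and $V$ have rows $u_i$ and $v_j$, and let $X$ and $Y$ have rows $a_i\otimes u_i$ and $b_j\otimes v_j$. Then
\begin{equation}\label{eq:kr}
W\circ(UV^\top)=XY^\top .
\end{equation}
In particular, $W\circ(UV^\top)$ has rank at most $rk$ when $U$ and $V$ have $k$ columns. This is the observation on which \cite{WY24} rests.

\subsection{High precision solutions}

\begin{Fact}[\cite{GP05}]\label{fact:gp}
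Let $Q=(Q_1,\dots,Q_m)$ be integer polynomials of degree at most $2$ in $N$ variables, and let $p$ be an integer polynomial of degree at most $D$ in $m$ variables. In $(DN)^{O(m)}$ operations one can compute real univariate representations of a set of points that meets every connected component of $\{x\in\R^N:p(Q(x))=0\}$. Their degrees are $(DN)^{O(m)}$, and all bit lengths are at most $(DN)^{O(m)}$ times that of the input.
\end{Fact}

A point given by a real univariate representation can be approximated to $b$ bits in time polynomial in $b$ and the size of the representation, by isolating and refining a root of a univariate polynomial.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We may assume that $k\le\min(n,d)$ and $\norm M_F=1$. Round $M$ to a matrix with $O(\log(nd/\eta))$-bit entries, within Frobenius distance $\eta/20$. This changes the square root of every cost by at most $\eta/20$, so it suffices to solve the rounded instance to additive error $\eta/2$. By \eqref{eq:kr}, its cost is
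\[
\Phi(U,V)=\norm M_F^2-2\sum_{i,j}M_{ij}W_{ij}\ip{u_i}{v_j}+\ip{X^\top X}{Y^\top Y}.
\]
The middle sum and the entries of $X^\top X$ and $Y^\top Y$ are quadratic forms in the $(n+d)k$ entries of $(U,V)$. So $\Phi$ is a polynomial of degree $2$ in $2(rk)^2+1$ quadratic forms. After clearing denominators, Fact \ref{fact:gp} decides whether $\Phi=\tau$ has a solution for a rational $\tau$, and finds one if so.

The range of $\Phi$ is an interval that contains $\Phi(0,0)$ and has infimum $\OPT$. Binary search on $\tau\in[0,\Phi(0,0)]$ therefore finds a point with $\Phi\le\OPT+\eta/4$ in $O(\log(1/\eta))$ steps. The coordinates of this point are at most exponential in a polynomial of the size of its representation. Approximating them to polynomially many bits thus changes $\Phi$ by at most $\eta/4$.
\end{proof}

\subsection{Reduction to a low rank target}

\begin{Lemma}\label{lem:lowrank}
Let $\eps\in(0,1)$, $\delta=\eps^2/72$, and $t=p+\lceil p/\delta\rceil$. Let $M_0$ have rank at most $t$, and suppose that $\norm{M-M_0}_F^2$ is within a factor of $1+\delta$ of the best error at rank $t$. Then every matrix $L$ of rank at most $p$ satisfies
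\[
\norm{M_0-L}_F^2+\norm{M-M_0}_F^2=(1\pm\eps)\norm{M-L}_F^2 .
\]
\end{Lemma}
\begin{proof}
Let $\xi_j$ be the least squared error of a rank $j$ approximation of $M$. Since the singular values are non-increasing, $\xi_t-\xi_{t+p}\le p\,\xi_p/(t-p)\le\delta\xi_p$. So $E=M-M_0$ satisfies $\norm E_F^2\le\xi_{t+p}+2\delta\xi_p$. Let $Z=L-M_0$, which we may assume is non-zero. Each matrix $M_0+xZ$ has rank at most $t+p$, so
\[
\xi_{t+p}\le\min_x\norm{E-xZ}_F^2=\norm E_F^2-\ip EZ^2/\norm Z_F^2 .
\]
Hence $\ip EZ^2\le2\delta\xi_p\norm Z_F^2$. Now $\xi_p\le\norm{M-L}_F^2$, and $\norm Z_F\le\norm E_F+\norm{M-L}_F\le3\norm{M-L}_F$. Therefore $2\abs{\ip EZ}\le\eps\norm{M-L}_F^2$. The lemma follows by expanding $\norm{M-L}_F^2=\norm{E-Z}_F^2$.
\end{proof}

In the next four lemmas, $M$ has rank at most $t$ and is given in factored form.

\begin{Lemma}\label{lem:gram}
Given $V\in\R^{d\times K}$, all values $c_i(V)$ and their minimizers can be computed in $(n+d)\poly(r,t,K)$ time, as can the row residuals of any given pair $(U,V)$. Moreover, for fixed $s_1,\dots,s_n>0$, the sets $\{i:c_i(V)\ge\theta s_i\}$ with $V\in\R^{d\times K}$ and $\theta\in\R$ form a family of VC dimension $\poly(r,t,K)$.
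\end{Lemma}
\begin{proof}
Write $M=PQ^\top$, where $P$ has rows $p_i$, and let $G$ be the Gram matrix of the $t+rK$ columns of $[Q,Y]$. For $x\in\R$ and $u\in\R^K$,
\[
\norm{xM_i-D_iVu}_2^2=(xp_i,-a_i\otimes u)^\top G\,(xp_i,-a_i\otimes u)=:(x,u)^\top G_i\,(x,u).
\]
Computing $G$ once and then each $G_i$ proves the first claim. Next, $c_i(V)\ge\theta s_i$ if and only if $G_i-\theta s_ie_1e_1^\top$ is positive semidefinite. This is determined by the signs of the $K+1$ non-leading coefficients of its characteristic polynomial. These are polynomials of degree at most $K+1$ in the $D=(t+rK)^2+1$ variables $(G,\theta)$. By Warren's bound on sign patterns \cite{War68}, the family induces at most $(O(NK^2))^D$ subsets of any $N$ rows. This is less than $2^N$ for some $N=\poly(r,t,K)$.
\end{proof}

We use the uniform convergence theorem \cite{VC71} in the following form. For a family of VC dimension $D$, with probability at least $1-\delta$, a sample of $\poly(D,1/\alpha,\log(1/\delta))$ independent draws estimates the probabilities of all of its sets to within $\alpha$.

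\subsection{A crude solution}

Theorem \ref{thm:sens} requires a matrix $B$ that really has low rank, so a reweighted solution cannot be used there. We first find such a matrix with polylogarithmic rank and approximation factor.

\begin{Lemma}\label{lem:halving}
Let $\ell\ge\log_2n+1$ be an integer and let $\delta,\zeta>0$. There is a $q=\poly(r,t,K,\log(1/\delta))$ with the following property. Suppose that a subroutine, on the instance $I$ formed by any $q$ rows of $(W,M)$ (repetitions allowed), returns with probability at least $1-\delta$ factors with $K$ columns and cost at most $\kappa\OPT(I)+\zeta$. Then $\ell$ calls and $\ell(n+d+q)\poly(r,t,K)$ further time yield, with probability at least $1-3\ell\delta$, factors for $(W,M)$ with $K\ell$ columns and cost at most $(\kappa q\ell/\delta)\OPT+n\zeta$.
\end{Lemma}
\begin{proof}
Start with $R=[n]$. In each round, draw $q$ rows of $R$ uniformly, call the subroutine on them, and let $V$ be the right factor that it returns. Assign to $V$ the $\lceil\abs R/2\rceil$ rows of $R$ with the smallest $c_i(V)$, and remove them from $R$.

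For each fixed $V'\in\R^{d\times k}$, the expected cost of the sample is at most $q\,c(V')/\abs R$. Thus $\mathbb E[\OPT(I)]\le q\OPT/\abs R$. By Markov's inequality, with probability at least $1-2\delta$ every sampled row has
\[
c_i(V)\le\theta:=\frac{\kappa q\OPT}{\delta\abs R}+\zeta .
\]
By Lemma \ref{lem:gram} and uniform convergence, with probability at least $1-\delta$ the sample meets every set $\{i\in R:c_i(V)>\theta\}$ of size at least $\abs R/2$, simultaneously for all $V\in\R^{d\times K}$. If both events occur, each removed row costs at most $\theta$. After $\ell$ rounds $R$ is empty. Concatenating the matrices $V$ and summing over the rounds gives the claim.
\end{proof}

Call an instance \emph{$\eta$-regular} if $\OPT\ge\eta\norm M_F^2>0$. For $\eps\in(0,1/2)$, put $\Psi=rkt\log(nd\Delta)/\eps$.

\begin{Lemma}\label{lem:crude}
For an $\eta$-regular instance, with probability at least $0.99$ one can find factors with $K=O(k\log^2(2nd))$ columns and cost at most $\kappa\OPT$, for a known $\kappa=\poly(r,k,t,\log(2nd))$. The running time is $\tilde O((n+d)\poly(rkt))+\Psi^{O(r^2k^2)}\poly(\beta,\log(1/\eta))$.
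\end{Lemma}
\begin{proof}
Let $\ell=\lceil\log_2(nd)\rceil+1$, $\delta=1/(900\ell^2)$, and $\zeta=\eta\norm M_F^2/(nd)$. We nest two applications of Lemma \ref{lem:halving}.

Given an instance $I$ formed by a few rows of $(W,M)$, apply the lemma to the transpose of $I$, with Theorem \ref{thm:exact} at additive error $\zeta$ as the subroutine. With probability at least $1-3\ell\delta$, this gives factors for $I$ with $k\ell$ columns and cost at most $\poly(r,k,t,\ell)\OPT(I)+d\zeta$.

Now use this procedure as the subroutine for $(W,M)$. With probability at least $1-9\ell^2\delta$, we obtain factors with $k\ell^2$ columns and cost at most $\poly(r,k,t,\ell)\OPT+nd\zeta$. By regularity, $nd\zeta\le\OPT$. Theorem \ref{thm:exact} is called at most $\ell^2$ times, on instances with $\poly(r,k,t,\ell)$ rows and columns.
\end{proof}

\subsection{Coresets and the proof of Theorem \ref{thm:main}}

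\begin{Lemma}\label{lem:coreset}
Given an $\eta$-regular instance, one can select $N=\Psi^{O(r^3k)}$ rows, and multiply each of them in both $W$ and $M$ by an integer in $[1,\sqrt n]$, so that the following holds with probability at least $0.97$. For some $\nu>0$, the cost $c'$ of the new instance satisfies
\[
c'(V)=(1\pm\eps)\,\nu\,c(V)\qquad\text{for all }V\in\R^{d\times k}.
\]
In this case the new instance is $(\eta/3)$-regular. The running time is $\tilde O((n+d)\poly(rkt))+\Psi^{O(r^3k^2)}\poly(\beta,\log(1/\eta))$.
\end{Lemma}
\begin{proof}
Let $B$ be the product of the factors from Lemma \ref{lem:crude}. Let $e_i=\norm{M_i-D_iB_i}_2^2$ and $e=\sum_ie_i\le\kappa\OPT$. Let $c_i^0$ be the row costs of $(W,W\circ B)$, and let $\sigma_i$ be the bounds that Theorem \ref{thm:sens} gives for them. The values $c_i(V)$ and $c_i^0(V)$ are squared distances to the same subspace, so $c_i\le2e_i+2c_i^0$ and $c_i^0\le2e_i+2c_i$. Hence for every $V\in\R^{d\times k}$,
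\[
\frac{c_i(V)}{c(V)}\le2\kappa\frac{e_i}e+4(\kappa+1)\sigma_i ,
\]
where the first term is omitted if $e=0$. Obtain $s_i$ by clipping the right side to $[1/n,1]$ and rounding up to a power of $4$. Then $c_i(V)\le s_ic(V)$, and $S:=\sum_is_i\le\Psi^{O(r^3k)}$.

Draw $N$ rows independently with probabilities $s_i/S$, and multiply each drawn row $i$ by $s_i^{-1/2}$. The function $f_V(i)=c_i(V)/(s_ic(V))$ takes values in $[0,1]$ and has mean $1/S$. Its superlevel sets belong to the family in Lemma \ref{lem:gram}. So for $N=\poly(r,k,t,S/\eps)$, with probability at least $0.99$ the sample estimates the probability of each superlevel set of each $f_V$ to within $\eps/S$. Integrating over the level shows that the sample mean of every $f_V$ is $(1\pm\eps)/S$. This is the claim with $\nu=N/S$. Regularity follows because $c(0)=\norm M_F^2$, and likewise for $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
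Let $M=W\circ A$, and assume by scaling $A$ that $\norm M_F=1$. Take $p=rk$ in Lemma \ref{lem:lowrank}. The algorithm of \cite{CW13} finds a $(1+\delta)$-approximate rank $t$ approximation $M_0$ in factored form, with probability $0.99$, in $O(\nnz(A))+\tilde O((n+d)\poly(t/\delta))$ time. Note that $\norm{M_0}_F\le3$.

To ensure regularity, append a zero row and a zero column to $W$ and $M_0$, and set the new corner entry of $M_0$ to $\sqrt\eta$. This adds exactly $\eta$ to every cost, so the resulting instance $I_0$ is $(\eta/10)$-regular. The extra rows of $U$ and $V$ are discarded at the end.

Apply Lemma \ref{lem:coreset} to $I_0$ to obtain $I_1=(W_1,M_1)$, and then to the transpose of $I_1$ to obtain, after transposing back, $I_2=(W_2,M_2)$. In $I_1$, the non-zero weights lie in $[1,\Delta\sqrt{n+1}]$ and the factors of $W_1$ have $\beta+O(\log n)$ bits. The value of $\Psi$ in the second call is therefore at most $\Psi^{O(1)}$. So $I_2$ has $\Psi^{O(r^3k)}$ rows and columns, and it is $(\eta/90)$-regular. Theorem \ref{thm:exact} at precision $\eps\eta/90$ solves $I_2$ within a factor of $1+\eps$, in $\Psi^{O(r^5k^3)}\poly(\beta,\log(1/\eta))$ time.

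By the guarantee of the second call, $U_2$ is a $(1+O(\eps))$-optimal left factor for $I_1$. Thus the matrix $V$ of step 5 is a $(1+O(\eps))$-optimal right factor for $I_1$, and by the guarantee of the first call, also for $I_0$. Both regressions in step 5 are solved by Lemma \ref{lem:gram}. Writing $L=W\circ(UV^\top)$ for the output, we obtain
\[
\norm{M_0-L}_F^2\le(1+O(\eps))\inf_{\rank(B)\le k}\norm{M_0-W\circ B}_F^2+O(\eps\eta).
\]
Add $\norm{M-M_0}_F^2$ to both sides. By \eqref{eq:kr}, Lemma \ref{lem:lowrank} applies to $L$ and to each $W\circ B$, and gives
\[
\norm{A-UV^\top}_{W,F}^2=\norm{M-L}_F^2\le(1+O(\eps))\OPT+O(\eps\eta).
\]
Dividing $\eps$ by a constant completes the proof. The total failure probability is at most $0.07$.
\end{proof}

\section{Running time lower bounds}\label{sec:lb}

The first two parts of Theorem \ref{thm:lb} encode bilinear equations through a Schur complement. Consider an input
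\[
A=\begin{pmatrix}I_k&A_{12}\\A_{21}&A_{22}\end{pmatrix}.
\]
Some entries, including all those of $I_k$, are \emph{pinned} and have a large weight $H$. All other entries of $A$ are $0$ and have weight at least $1$. Their weight is exactly $1$ unless stated otherwise.

A \emph{solution} is a pair $(U,V)$ such that $U$, $V^\top$, and $UV^\top$ agree with the pinned entries of $A_{21}$, $A_{12}$, and $A_{22}$, respectively. It yields the rank $k$ matrix $\binom IU(I\ \ V^\top)$, which pays only for unpinned entries. The next lemma is an approximate converse.

\begin{Lemma}\label{lem:pin}
Let $R\ge1$ bound the absolute values of the entries of $A$, and let $H\ge2kR$. If some $B$ of rank at most $k$ has $\norm{A-B}_{W,F}\le R$, then there are $U$ and $V$ such that:
\begin{itemize}
\item $U$ and $V^\top$ agree with the pinned entries of $A_{21}$ and $A_{12}$;
\item each of their unpinned entries of weight $w$ is at most $R/w$ in absolute value;
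\item $UV^\top$ is within $O(k^2R^3/H)$ of each pinned entry of $A_{22}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Each entry of $B$ of weight $w$ is within $R/w$ of the corresponding entry of $A$. So $\norm{B_{11}-I}_2\le kR/H\le1/2$, and hence $\norm{B_{11}^{-1}-I}_2\le2kR/H$. Since $\rank(B)\le k$, we have $B_{22}=B_{21}B_{11}^{-1}B_{12}$. All entries of $B$ are at most $2R$ in absolute value, so $B_{22}$ is entrywise within $O(k^2R^3/H)$ of $B_{21}B_{12}$. Obtain $U$ and $V^\top$ from $B_{21}$ and $B_{12}$ by resetting the pinned entries to those of $A$. This changes each entry of the product by $O(kR^2/H)$.
\end{proof}

\subsection{Dependence on the target rank}

\begin{proof}[Proof of Theorem \ref{thm:lb}, part 1]
We reduce from Exact Cover: given $C\in\{0,1\}^{m\times N}$, decide whether $Cx=\mathbf 1$ for some $x\in\{0,1\}^N$. Let $k=3N$ and $\Theta=\diag(1,\dots,N)$. The matrix $U$ has row blocks
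\[
L_1=(Y_1,-I,0),\quad L_2=(0,-I,Y_2),\quad L_3=(Y_3,-I,I-\Theta),\quad L_4=(0,I,-I),\quad L_5=(0,C,0),
\]
and $V^\top$ has column blocks
\[
Z_1=\begin{pmatrix}I\\X_1\\X_1'\end{pmatrix},\quad
Z_2=\begin{pmatrix}I\\X_2\\I\end{pmatrix},\quad
Z_3=\begin{pmatrix}I\\X_3\\\Theta\end{pmatrix},\quad
Z_4=\begin{pmatrix}0\\x_4\\\mathbf 1\end{pmatrix}.
\]
The $N\times N$ blocks $X_h,X_1',Y_h$ and the vector $x_4$ are unpinned, and the other blocks are pinned as shown. We pin the following products.
\begin{itemize}
\item $L_1Z_1=L_1Z_2=L_2Z_2=L_4Z_1=0$. These say that $X_1,X_1',X_2,Y_1,Y_2$ all equal one matrix $X$.
\item $L_2Z_1=0$. This says that $X^2=X$.
\item $L_3Z_1=L_2Z_3=0$ and $L_3Z_3=(I-\Theta)\Theta$. These say that $\Theta X=Y_3=X_3=X\Theta$.
\item $L_2Z_4=0$ and $L_5Z_4=\mathbf 1$. These say that $x_4=X\mathbf 1$ and $CX\mathbf 1=\mathbf 1$.
\end{itemize}
The columns of $W$ are identical within each of the three column blocks of $I_k$ and within each $Z_h$. Hence $\rank(W)\le7$.

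An exact cover $x$ gives a solution with $X=\diag(x)$ and cost at most $n^8$. Conversely, suppose that some matrix of rank at most $k$ has cost at most $R^2$, where $R=n^{c+4}$. By Lemma \ref{lem:pin}, the equations $\Theta X=X\Theta$, $X^2=X$, and $CX\mathbf 1=\mathbf 1$ hold for $X=X_1$ up to entrywise error $\poly(n,R)/H$. By the first, the off-diagonal entries of $X$ are at most $\poly(n,R)/H$ in absolute value. By the second, each diagonal entry is then within $\poly(n,R)/H$ of $0$ or $1$. For a large enough $H=n^{O(1)}$, rounding the diagonal gives $x\in\{0,1\}^N$ with $\norm{Cx-\mathbf 1}_\infty<1$. By integrality, $x$ is an exact cover.
\end{proof}

\subsection{Dependence on the aspect ratio}

We reduce from the $q$-Clique problem. It is W[1]-hard, and under ETH it has no algorithm with running time $f(q)N^{o(q)}$ on $N$-vertex graphs \cite{CHKX06}.

\begin{proof}[Proof of Theorem \ref{thm:lb}, part 2]
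Let the vertices be $0,\dots,N$, where $q\le N+1$. Let $n$ be a sufficiently large polynomial in $N$, depending on $\gamma$. We pad the construction to $n$ rows with unpinned rows. Put $g=100n$, $S=g^{2N+2}$, and $k=2q+1$. Index the coordinates of $\R^k$ by $0$ and by $s,s'$ for $s\in[q]$.

The matrix $V$ has two rows $z$ and $w$, so that $d=k+2$. Their pinned entries are $z_0=w_0=w_{s'}=1$ for $s\in[q]$. For each $s$, the matrix $U$ has rows $\alpha_s=y_se_0-e_s$ and $\alpha_s'=y_s'e_{s'}-e_s$, in which only $y_s$ and $y_s'$ are unpinned. We pin
\[
\ip{\alpha_s}z=\ip{\alpha_s}w=\ip{\alpha'_s}w=0,\qquad\ip{\alpha'_s}z=g^{2N}.
\]
These equations say that $y_s=y_s'=w_s=z_s$ and $z_s(z_{s'}-1)=g^{2N}$. The magnitude of $z_s$ will encode the $s$-th vertex of the clique.

For each $s<t$ and each ordered pair $(x,\bar x)$ of equal or non-adjacent vertices, $U$ also has a \emph{test row} $u$. Its coordinates $s,s',t,t'$ are unpinned, with respective weights
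\[
Sg^{2x},\qquad Sg^{2(N-x)},\qquad Sg^{2\bar x},\qquad Sg^{2(N-\bar x)}.
\]
Its other coordinates are pinned to $0$, and we pin $\ip uz=1$.

Suppose that $x_1,\dots,x_q$ form a clique. Take $z_s=g^{2x_s}$ and $z_{s'}=1+g^{2(N-x_s)}$. Each test has $x_s\ne x$ or $x_t\ne\bar x$; say $x_s\ne x$. Take $u=e_s/z_s$ if $x_s>x$, and $u=e_{s'}/z_{s'}$ if $x_s<x$. This row costs at most $(S/g^2)^2+1=g^{4N}+1$, where the $1$ accounts for $\ip uw$. The $5q$ remaining non-zero unpinned entries are each at most $2g^{2N}$. Hence $\OPT\le10ng^{4N}$.

Conversely, let $R=g^{2N+1}/20$, so that $R^2=25n^2g^{4N}$. Let $H$ be a large constant times $k^2R^4$. Suppose that some matrix of rank at most $k$ has cost at most $R^2$. By Lemma \ref{lem:pin}, we have $\abs{z_s},\abs{z_{s'}}\le R$ and $\abs{z_s(z_{s'}-1)}\le2g^{2N}$, and every test row has $\ip uz\ge1/2$. Let $x_s$ be the least $x\in\{0,\dots,N\}$ with $\abs{z_s}\le g^{2x+1}$. Then
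\[
\abs{z_{s'}}\le3g^{2(N-x_s)+1}.
\]
This follows from $\abs{z_{s'}}\le R$ if $x_s=0$, and from $\abs{z_s}>g^{2x_s-1}$ otherwise. If $x_s$ and $x_t$ were equal or non-adjacent for some $s<t$, their test row would satisfy
\[
\abs{\ip uz}\le(1+3+1+3)\,gR/S=2/5,
\]
a contradiction. So $x_1,\dots,x_q$ form a clique.

The two cases differ by a factor greater than $n$. All entries of $A$ and $W$ are integers with $O(N\log n)\le n^\gamma$ bits, and $k=O(q)$. Both claims follow.
\end{proof}

\subsection{Dependence on the accuracy}

\begin{proof}[Proof of Theorem \ref{thm:lb}, part 3]
We again reduce from $q$-Clique. Number the ordered pairs of adjacent vertices $1,\dots,m$, and let $\Theta=\diag(1,\dots,m)$. Consider families of vectors $x_b\in\R^m$ indexed by the pairs $b=\{s<t\}\subseteq[q]$. Summing the coordinates of $x_b$ according to their first or second endpoint gives two vectors indexed by vertices. We call these the marginals of $x_b$ at $s$ and at $t$. A family is \emph{consistent} if for each $s$, all $x_b$ with $s\in b$ have the same marginal at $s$.

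Let $\mathcal L\subseteq\R^n$ be the subspace of vectors $(x_b,\Theta x_b,x_b+\Theta x_b)_b$ that come from consistent families. The $n$ coordinates fall into $r=3\binom q2$ groups, three for each $b$. For groups $g$ and $h$, set $\Omega_{gh}=-1$ if $g=h$, set $\Omega_{gh}=1$ if they are distinct groups of the same $b$, and set $\Omega_{gh}=0$ otherwise. For $y,y'\in\R^n$, put
\[
\Omega(y,y')=\sum_{g,h}\Omega_{gh}\norm{y_g}_2^2\norm{y'_h}_2^2 .
\]
On unit vectors, this function is bounded by $1$ in absolute value and is $2$-Lipschitz in each argument. For $y\in\mathcal L$, expanding and applying Lagrange's identity gives
\[
\Omega(y,y)=4\sum_b\Big(\norm{x_b}_2^2\norm{\Theta x_b}_2^2-\ip{x_b}{\Theta x_b}^2\Big)=4\sum_b\sum_{e<f}(e-f)^2x_{b,e}^2x_{b,f}^2 .
\]

A clique gives a unit vector $y\in\mathcal L$ with $\Omega(y,y)=0$. Conversely, suppose that a unit vector $y\in\mathcal L$ has $\Omega(y,y)\le\mu:=(10n^3)^{-4}$. In each $x_b$, the coordinates other than the largest are then at most $\mu^{1/4}$ in absolute value, so their absolute values sum to at most $0.1n^{-2}$. Some $x_b$ has a coordinate of absolute value at least $n^{-2}$. By consistency all $x_b$ have the same coordinate sum, and this sum is therefore at least $0.9n^{-2}$ in absolute value. So for every $b\ni s$, the marginal at $s$ has absolute value at least $0.8n^{-2}$ at the corresponding endpoint of the largest coordinate of $x_b$, and at most $0.1n^{-2}$ elsewhere. This endpoint thus depends only on $s$, and these $q$ vertices form a clique.

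Let $\Pi$ be the orthogonal projection onto $\mathcal L$. It is rational and computable in polynomial time. Let $\delta=c_0\mu^2$ for a small rational constant $c_0>0$. Writing $g(i)$ for the group of coordinate $i$, set
\[
W_{ij}=1+\delta\,\Omega_{g(i)g(j)},\qquad A_{ij}=\Pi_{ij}/W_{ij}^2 .
\]
Then $W$ has rank at most $r$ and aspect ratio at most $2$. For unit vectors $y$ and $y'$, the best multiple of $yy'^\top$ has cost $\norm A_{W,F}^2-\Gamma(y,y')$, where
\[
\Gamma(y,y')=\frac{(y^\top\Pi y')^2}{1+2\delta\,\Omega(y,y')+\theta}\qquad\text{for some }\theta\in[0,\delta^2].
\]
If there is a clique, then $\max\Gamma\ge1-\delta^2$.

Suppose that there is no clique and that $\Gamma(y,y')\ge1-\delta$. Then $(y^\top\Pi y')^2\ge1-3\delta$. So $y$ and one of $\pm y'$ are both within $O(\sqrt\delta)$ of the unit vector $\Pi y/\norm{\Pi y}_2\in\mathcal L$. Hence $\Omega(y,y')\ge\mu-O(\sqrt\delta)\ge\mu/2$, and $\Gamma(y,y')\le1/(1+\delta\mu)$. It follows that $\max\Gamma\le1-\delta\mu/2$.

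Since $\OPT\le\norm A_{W,F}^2\le4n$, a $(1+\eps)$-approximation with $\eps=\delta\mu/(20n)=n^{-O(1)}$ distinguishes the two cases.
\end{proof}

\section{Conclusion}

We showed that for low rank weights, the input sparsity running time of reweighted solutions can be achieved by a matrix of rank $k$, at the price of an additive term that is polylogarithmic in the dimensions for fixed $r$, $k$, and $\eps$. Our lower bounds account for the form of this term, and they show that some relaxation, such as reweighting, remains necessary when $k$ is large.

Two questions are left open. We do not determine the optimal exponent of $\log\Delta$, which is $\Omega(k)$ for $r=k+2$ under ETH and at most $O(r^5k^3)$ in general. We also do not know whether relative error can be achieved by a matrix of rank $\poly(r,k,1/\eps,\log nd)$ in time polynomial in all parameters.

\end{document}
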